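\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eVar}{\widehat{Var}}

\begin{document}

\title{Cheating with Recursive Models:\\ A Proof by Right Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why is there a limit to the false correlation that a recursive regression
model can produce? Eliaz, Spiegler and Weiss found the exact limit for generic
data and models that reproduce the variance of every variable. Their proof
uses Gaussian Bayesian networks, junction trees and an optimization over
correlation matrices. I give a short proof that needs none of these. For the
relevant models, each step in solving the equations by substitution is an
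orthogonal projection. The estimated correlation is therefore a product of
cosines, and the bound follows from the triangle inequality and concavity. An
example shows that the restriction to generic data cannot be removed.
\end{abstract}

\section{Introduction}

A researcher who links two variables through a system of regressions may
report a strong correlation between them when there is none. Eliaz, Spiegler
and Weiss (2019, 2021), henceforth ESW, determined how large the reported
number can be. Suppose that the system is recursive, has $n$ variables and
gets each variable's variance right. If the true correlation is $r$, then for
generic data the reported correlation is at most
\begin{equation}
\left( \cos \frac{\arccos r}{n-1}\right) ^{n-1}  \label{bound}
\end{equation}
and this bound is tight. The formula suggests $n-1$ successive projections
that together turn a vector through the angle $\arccos r$. This paper observes
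that the researcher's own calculation carries out such projections, and turns
the observation into a proof.\medskip

\noindent \textit{A four-variable example}

\noindent Take the following system, which ESW also use for illustration:
\begin{eqnarray*}
x_{2} &=&\beta _{12}x_{1}+\varepsilon _{2} \\
x_{3} &=&\beta _{13}x_{1}+\beta _{23}x_{2}+\varepsilon _{3} \\
x_{4} &=&\beta _{24}x_{2}+\beta _{34}x_{3}+\varepsilon _{4}
\end{eqnarray*}
All variables are standardized, and $x_{1}$ and $x_{4}$ are in fact
uncorrelated. The researcher replaces $x_{4}$ with its fitted value, then does
the same to $x_{3}$ in the resulting expression, and then to $x_{2}$. He ends
with a multiple $\alpha x_{1}$ of the first variable, and reports $\alpha$.

Each replacement removes a multiple of a least-squares residual, and leaves a
combination of the regressors in that residual's equation. What is removed is
thus orthogonal to what is left. Consequently, a step that turns the
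expression through an angle $\phi$ shrinks its length by the factor
$\cos \phi$. If $\alpha >0$, the three steps must turn through at least
$90^{\circ }$ in total. The best they can do is $30^{\circ }$ each, and so
$\alpha \leq (\cos 30^{\circ })^{3}\approx 0.65$.\medskip

\noindent \textit{Review of the results}

\noindent Sections 2 and 3 state the model and ESW's theorem. Section 5 proves
the theorem from scratch, using two short lemmas. The first shows that,
generically, a model with correct variances must be \textit{perfect}: any two
regressors in the same equation are themselves linked. The second shows that
the orthogonality in the example holds in every perfect model.

Section 4 explains why a genericity argument is unavoidable. It presents a
nonsingular covariance matrix and a model with correct variances that violate
(\ref{bound}). This gives a negative answer to the first open question in the
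conclusion of ESW (2019).\medskip

\noindent \textit{Related literature}

\noindent The theorem, the construction that attains the bound, its
great-circle interpretation and the plan of first reducing to perfect models
are all due to ESW.\footnote{All comparisons and numbered references concern
the 2019 version; I have not checked the proof in the 2021 journal version. I
know of no proof by other authors.} The vectors $y_{k}$ below are counterparts
of the scalar variables $z_{k}$ that ESW extract from a junction tree in their
Lemma 2. The new point is that plain substitution produces such vectors, with
a right angle at each step. Spiegler (2020) characterized perfect graphs as
those that never bias an agent's average estimates. In the linear setting,
their special role goes back to Wermuth (1980).

The other ingredients have familiar relatives. The induction in Lemma
\ref{right} is a form of elimination without fill-in (Rose (1970)). Proving a
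generic property by evaluating a polynomial at one point is standard for
graphical models (e.g., Meek (1995)). Turning a vector by many small
projections is the mechanism behind a stack of polarizers, and behind the
steering of a quantum state by measurements (Aharonov and Vardi (1980)). Gao
(2015) likewise analyzes successive projections through the product of the
cosines of their angles. None of these results is needed in the proof.

\section{The Model}

The random variables $x_{1},\ldots ,x_{n}$ have zero mean, unit variance and
true covariance matrix $(\rho _{ij})$, with $\rho _{1n}=r$. I treat their
linear combinations as vectors, with inner product $\langle u,v\rangle =E(uv)$
and norm $\Vert u\Vert$.

A \textit{recursive model} $R$ specifies a set of regressors
$R(k)\subseteq \{1,\ldots ,k-1\}$ for each $k$. Population least squares gives
\begin{equation}
x_{k}=\sum_{j\in R(k)}\beta _{jk}x_{j}+\varepsilon _{k},\qquad
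\langle \varepsilon _{k},x_{j}\rangle =0\ \text{ for all }j\in R(k)
\label{ols}
\end{equation}
In particular, $\varepsilon _{1}=x_{1}$. If the regressors are collinear, any
solution of (\ref{ols}) may be used. The \textit{estimated model} retains
these coefficients and residual variances, but treats
$\varepsilon _{1},\ldots ,\varepsilon _{n}$ as mutually uncorrelated. A hat
marks a moment computed under this assumption. Inner products, norms and
angles always refer to the true distribution.

To solve the system, start from $y_{n}=x_{n}$. For $k=n,\ldots ,2$, given a
linear expression $y_{k}$ in $x_{1},\ldots ,x_{k}$, let $\gamma _{k}$ be its
coefficient on $x_{k}$. Obtain $y_{k-1}$ by replacing $x_{k}$ with
$\sum_{j\in R(k)}\beta _{jk}x_{j}$. Then
\begin{equation}
y_{k}=y_{k-1}+\gamma _{k}\varepsilon _{k},\qquad y_{1}=\alpha x_{1}
\label{step}
\end{equation}
for some number $\alpha$. Hence
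$x_{n}=\alpha x_{1}+\sum_{k=2}^{n}\gamma _{k}\varepsilon _{k}$, and the
estimated variance and correlation are
\begin{equation}
\eVar(x_{n})=\alpha ^{2}+\sum_{k=2}^{n}\gamma _{k}^{2}\Vert \varepsilon
_{k}\Vert ^{2},\qquad
\hat{\rho}_{1n}=\frac{\alpha }{\sqrt{\eVar(x_{n})}}  \label{est}
\end{equation}
The estimated variance of $x_{m}$ is computed in the same way from the first
$m$ equations.

Throughout, $r$ is fixed. When $|r|<1$, ``almost every'' refers to Lebesgue
measure on the remaining entries above the diagonal. When $r=\pm 1$, we have
$x_{n}=\pm x_{1}$, and it refers to Lebesgue measure on the correlations among
$x_{1},\ldots ,x_{n-1}$.

\section{The Main Result}

Let $n\geq 3$ and $r\in [-1,1]$, and write
$\theta =(\arccos r)/(n-1)$.\footnote{For $n=2$, the model $R(2)=\{1\}$ gives
$\hat{\rho}_{12}=r$, which equals the bound. The only other model has no links
and gives $\hat{\rho}_{12}=0$. It obeys the bound if $r\geq 0$ and has to be
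excluded if $r<0$, as it is by ESW's convention that $n$ is the only terminal
node.} Note that $0\leq \theta \leq \pi /2$.

\begin{theorem}[Eliaz, Spiegler and Weiss]
\label{main}
For almost every covariance matrix with $\rho _{1n}=r$, every recursive model
with $\eVar(x_{k})=1$ for all $k$ satisfies
\begin{equation*}
\hat{\rho}_{1n}\leq (\cos \theta )^{n-1}
\end{equation*}
Equality holds, with all variances correct, for the chain $R(k)=\{k-1\}$,
$k=2,\ldots ,n$, and the variables
\begin{equation}
x_{k}=s_{1}\cos ((k-1)\theta )+s_{2}\sin ((k-1)\theta )  \label{extremal}
\end{equation}
where $s_{1}$ and $s_{2}$ are independent standard normals.
\end{theorem}

\noindent \textit{General outline of the proof}

\noindent Call a set of indices a \textit{clique} if $i\in R(j)$ for all $i<j$
in the set. The model is \textit{perfect} if every $R(k)$ is a clique. The
first step discards imperfect models. The second proves the following
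statement, which is also ESW's and requires no genericity.

\begin{proposition}
\label{perfect}
If $R$ is perfect, then for every covariance matrix with $\rho _{1n}=r$, all
estimated variances equal one and $\hat{\rho}_{1n}\leq (\cos \theta )^{n-1}$.
\end{proposition}

In the first step, ESW combine a conditional-independence identity, a
two-stage draw of the covariance matrix and a further generic choice of
coefficients. Here one test matrix and a $2\times 2$ linear system suffice.

In the second step, ESW pass to a Gaussian distribution and invoke the
preservation of clique marginals. They then build a junction tree, bound the
length of a path in it, replace the cliques on that path with scalars, and
characterize the optimal correlation matrix for the resulting chain. Here the
sequence (\ref{step}) is used as it stands. Once its steps are known to be
orthogonal, Pythagoras' theorem gives the variances and Jensen's inequality
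gives the bound.

\section{Single-Equation Models}

Can ``almost every'' be replaced with ``every'' in Theorem \ref{main}? A
single regression shows that it cannot. This section is independent of the
proof of the theorem.

\begin{proposition}
\label{example}
Let $n=10$ and $r=0$. There are a nonsingular covariance matrix and a
recursive model such that $\eVar(x_{k})=1$ for all $k$, and yet
$\hat{\rho}_{1n}=\frac{7}{8}>(\cos \theta )^{9}$.
\end{proposition}

\begin{proof}
Let $x_{1},u,v_{2},\ldots ,v_{9},\varepsilon$ be independent zero-mean normal
variables, with $Var(x_{1})=1$, $Var(u)=\frac{567}{1024}$,
$Var(v_{j})=\frac{1}{64}$ and $Var(\varepsilon )=\frac{7}{576}$. Define
\begin{eqnarray*}
x_{j} &=&-\tfrac{21}{32}x_{1}+u+v_{j}\qquad (j=2,\ldots ,9) \\
x_{10} &=&\tfrac{7}{8}x_{1}+\tfrac{1}{6}\sum_{j=2}^{9}x_{j}+\varepsilon
\ =\ \tfrac{4}{3}u+\tfrac{1}{6}\sum_{j=2}^{9}v_{j}+\varepsilon
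\end{eqnarray*}
Then $Var(x_{j})=(441+567+16)/1024=1$, $Var(x_{10})=(567+2+7)/576=1$ and
$r=0$. The covariance matrix is nonsingular, because each of
$x_{2},\ldots ,x_{10}$ introduces a new independent noise term.

Take $R(10)=\{1,\ldots ,9\}$ and $R(k)=\emptyset$ for $k<10$. The first
expression for $x_{10}$ is its least-squares equation. The estimated model
treats the nine regressors as uncorrelated with unit variance, and so
\begin{equation*}
\eVar(x_{10})=\tfrac{49}{64}+\tfrac{8}{36}+\tfrac{7}{576}=1,\qquad
\hat{\rho}_{1n}=\tfrac{7}{8}=0.875
\end{equation*}
However, $(\cos \theta )^{9}=(\cos 10^{\circ })^{9}<0.985^{9}<0.873$.
\end{proof}

The model neglects both positive and negative correlations among the
regressors, and their effects on the variance cancel exactly.\footnote{The
example also exceeds the bound $1/\sqrt{2}$ that Proposition 2 in ESW (2019)
states for single-equation models. The argument there merges the controls into
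one variable and assigns it its true variance, whereas the model treats the
controls as uncorrelated. The two calculations agree when there is one
control, but not in general. Theorem \ref{main} does not depend on that
proposition.}

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}

Beyond Pythagoras' theorem and Jensen's inequality, I use two standard facts.
First, the zero set of a real polynomial that is not identically zero has
Lebesgue measure zero (see Caron and Traynor (2005)). Second, angles between
nonzero vectors satisfy the triangle inequality.\footnote{Let $u,v,w$ be unit
vectors with $a=\angle (u,v)$ and $b=\angle (v,w)$, and assume $a+b\leq \pi$,
the other case being trivial. Split $u$ and $w$ into components parallel and
orthogonal to $v$. By Cauchy--Schwarz,
$\langle u,w\rangle \geq \cos a\cos b-\sin a\sin b=\cos (a+b)$.}

\subsection{The Proof}

I begin by ruling out imperfect models.

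\begin{lemma}
\label{generic}
Let $|r|<1$. Suppose that $h<l$ both belong to $R(k)$ and that $h\notin R(l)$.
Then $\eVar(x_{k})\neq 1$ for almost every covariance matrix with
$\rho _{1n}=r$.
\end{lemma}

\begin{proof}
Almost every such matrix is nonsingular. On the nonsingular ones,
$\eVar(x_{k})-1$ is a rational function of the free entries, by Cramer's rule.
It is therefore enough to find one nonsingular covariance matrix with
$\rho _{1n}=r$ at which this function is nonzero.

Set $\rho _{1n}=r$ and $\rho _{hl}=\rho _{lk}=t$, and let all other
correlations be zero. These assignments do not conflict, since $1<l<n$. The
matrix is positive definite at $t=0$, and hence for small $t>0$.

The only correlated pair among $x_{1},\ldots ,x_{k-1}$ is $x_{h},x_{l}$, and
$h\notin R(l)$. Thus all coefficients in the first $k-1$ equations vanish, and
the estimated model treats the regressors of $x_{k}$ as uncorrelated with unit
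variance. Its formula for the variance of $x_{k}$ omits just one term of the
true formula:
\begin{equation*}
1-\eVar(x_{k})=2t\beta _{hk}\beta _{lk}
\end{equation*}
Write $s=\rho _{hk}\in \{0,r\}$. The conditions
$\langle \varepsilon _{k},x_{h}\rangle =\langle \varepsilon _{k},x_{l}\rangle =0$
read $\beta _{hk}+t\beta _{lk}=s$ and $t\beta _{hk}+\beta _{lk}=t$, so that
\begin{equation*}
\beta _{hk}=\frac{s-t^{2}}{1-t^{2}},\qquad
\beta _{lk}=\frac{t(1-s)}{1-t^{2}}
\end{equation*}
Both are nonzero for small $t>0$.
\end{proof}

The next lemma is the key observation.

\begin{lemma}
\label{right}
If $R$ is perfect, then $\gamma _{k}\varepsilon _{k}$ is orthogonal to
$y_{k-1}$ for every $k=2,\ldots ,n$.
\end{lemma}

\begin{proof}
I show along the way, by downward induction, that the indices with nonzero
coefficients in the expression $y_{k}$ form a clique. This holds for
$y_{n}=x_{n}$. Suppose it holds for $y_{k}$. If $\gamma _{k}=0$, then
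$y_{k-1}=y_{k}$ and both claims are immediate. Otherwise, $k$ is the largest
index in the clique, so all the other indices lie in $R(k)$. After the
substitution for $x_{k}$, the expression $y_{k-1}$ therefore involves only
indices in $R(k)$. They form a clique because $R$ is perfect, and $y_{k-1}$ is
orthogonal to $\varepsilon _{k}$ by (\ref{ols}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{perfect}]
By (\ref{step}) and Lemma \ref{right},
\begin{equation*}
\Vert y_{k}\Vert ^{2}=\Vert y_{k-1}\Vert ^{2}+\gamma _{k}^{2}\Vert
\varepsilon _{k}\Vert ^{2}
\end{equation*}
Summing over $k$ and comparing with (\ref{est}) gives
$\eVar(x_{n})=\Vert x_{n}\Vert ^{2}=1$, and so $\hat{\rho}_{1n}=\alpha$. The
same argument for the first $m$ equations gives $\eVar(x_{m})=1$.

Since $\cos \theta \geq 0$, we may assume $\alpha >0$. Then
$\Vert y_{k}\Vert \geq \alpha >0$ for all $k$. Let $\phi _{k}$ be the angle
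between $y_{k-1}$ and $y_{k}$. By Lemma \ref{right},
$\cos \phi _{k}=\Vert y_{k-1}\Vert /\Vert y_{k}\Vert >0$. The angle between
$y_{1}=\alpha x_{1}$ and $y_{n}=x_{n}$ is $\arccos r$. By the triangle
inequality, the average $\bar{\phi}$ of $\phi _{2},\ldots ,\phi _{n}$ thus
satisfies $\theta \leq \bar{\phi}<\pi /2$. As $\log \cos$ is concave and
decreasing on $[0,\pi /2)$,
\begin{equation*}
\alpha =\frac{\Vert y_{1}\Vert }{\Vert y_{n}\Vert }
=\prod_{k=2}^{n}\cos \phi _{k}
\leq (\cos \bar{\phi})^{n-1}\leq (\cos \theta )^{n-1}
\end{equation*}
which is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $|r|<1$. There are finitely many models. By Lemma \ref{generic}, outside a
single null set of matrices, every model with correct variances is perfect.
Proposition \ref{perfect} then gives the bound.

For attainment, at any $r$, the variables (\ref{extremal}) have
$\rho _{ij}=\cos ((i-j)\theta )$, so that $\rho _{1n}=r$. The chain is
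perfect, and hence its variances are correct. Each of its $n-1$ coefficients
equals $\cos \theta$, and $\alpha$ is their product.

It remains to check the bound in the degenerate cases. If $r=1$, it says only
that $\hat{\rho}_{1n}\leq 1$. If $r=-1$, then $x_{n}=-x_{1}$, and we may assume
that the covariance matrix of $x_{1},\ldots ,x_{n-1}$ is nonsingular. A model
with $1\in R(n)$ then has the exact equation $x_{n}=-x_{1}$, which gives
$\hat{\rho}_{1n}=-1$. For a model with $1\notin R(n)$, the proof of Lemma
\ref{generic} applies to the correlations among $x_{1},\ldots ,x_{n-1}$, with
$s=0$. The only change occurs when $k=n$. In that case $h>1$, and
$\rho _{ln}=t$ means $\rho _{1l}=-t$, so the equation for $x_{l}$ may become
$x_{l}=-tx_{1}+\varepsilon _{l}$. Since $1\notin R(n)$, the estimated model
still treats the regressors of $x_{n}$ as uncorrelated with unit variance, and
the calculation is the same. Proposition \ref{perfect} again completes the
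argument.
\end{proof}

\section{Conclusion}

In a perfect recursive model, solving the equations amounts to projecting
$x_{n}$ onto the line through $x_{1}$ in $n-1$ stages. The bound
(\ref{bound}) is the greatest length that can survive these stages, and
generic data admit no other models with correct variances.

For exceptional data, Proposition \ref{example} shows that imperfect models
can have correct variances and exceed the bound. I do not know the sharp bound
over all covariance matrices, or the smallest $n$ at which it differs from
(\ref{bound}).

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Aharonov, Y. and M. Vardi (1980), ``Meaning of an Individual `Feynman
Path','' \textit{Physical Review D} 21, 2235--2240.

\item Caron, R. and T. Traynor (2005), ``The Zero Set of a Polynomial,''
technical report, University of Windsor.

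\item Eliaz, K., R. Spiegler and Y. Weiss (2019), ``Cheating with (Recursive)
Models,'' arXiv:1911.01251.

\item Eliaz, K., R. Spiegler and Y. Weiss (2021), ``Cheating with Models,''
\textit{American Economic Review: Insights} 3, 417--434.

\item Gao, J. (2015), ``Quantum Union Bounds for Sequential Projective
Measurements,'' \textit{Physical Review A} 92, 052331; arXiv:1410.5688.

\item Meek, C. (1995), ``Strong Completeness and Faithfulness in Bayesian
Networks,'' \textit{Proceedings of the Eleventh Conference on Uncertainty in
Artificial Intelligence}, 411--418.

\item Rose, D. (1970), ``Triangulated Graphs and the Elimination Process,''
\textit{Journal of Mathematical Analysis and Applications} 32, 597--609.

\item Spiegler, R. (2020), ``Can Agents with Causal Misperceptions Be
Systematically Fooled?'' \textit{Journal of the European Economic Association}
18, 583--617.

\item Wermuth, N. (1980), ``Linear Recursive Equations, Covariance Selection,
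and Path Analysis,'' \textit{Journal of the American Statistical Association}
75, 963--972.
\end{list}

\end{document}
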